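\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\strip}{\mathbb{S}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\U}{\mathscr{U}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bn}[1]{B^{(#1)}}
\newcommand{\cocycles}{C^{\om}_r(\T^d,\GL(m,\C))}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Lyapunov exponents without the Avalanche Principle]{Continuity of the Lyapunov exponents for quasiperiodic cocycles without the Avalanche Principle}
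\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take an invertible analytic cocycle of any dimension over a Diophantine translation of $\T^d$. Duarte and Klein showed that its Lyapunov exponents depend continuously on the cocycle, and that sums of exponents between spectral gaps are H\"older continuous if $d=1$ and have a weaker modulus of continuity if $d>1$. We give a short, self-contained proof of these results and of the continuity of the Oseledets decomposition. The Avalanche Principle and the multiscale scheme are replaced by an elementary bound on the second differences of the sequence $\int\log\norm{A^{(n)}}$ and by ordinary induction on $n$. The large deviation estimate that we need is derived from the Poisson--Jensen formula.
\end{abstract}

\maketitle

\section{Introduction and main statements}\label{sec:intro}

A linear cocycle over a measure preserving map $T$ is a skew product $(x,v)\mapsto(Tx,A(x)v)$. Its Lyapunov exponents are the exponential growth rates of the singular values of products of the matrices $A$ along orbits of $T$. The cocycle is {\em quasiperiodic} when $T$ is a torus translation. The basic examples are the transfer matrices of quasiperiodic Schr\"odinger operators, where the regularity of the exponent governs that of the integrated density of states.

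For analytic Schr\"odinger cocycles with positive exponent, a modulus of continuity was obtained by M.~Goldstein and W.~Schlag \cite{GS}. They combined a large deviation theorem (LDT), of a kind introduced in \cite{BG}, with their Avalanche Principle (AP), in an induction over rapidly growing scales. Continuity for all ergodic translations followed in \cite{BJ,B}.

In higher dimension, Schlag \cite{Schlag} treated cocycles with simple spectrum. P.~Duarte and S.~Klein \cite{DK} then treated arbitrary gap patterns, by means of an AP on flag manifolds. They later made the scheme abstract and extended it to non-invertible cocycles \cite{DK-book,DK-sing}. The AP remains the tool in recent work such as \cite{Powell,WPP,Wang}. A different method, due to A.~Avila, S.~Jitomirskaya and C.~Sadel \cite{AJS}, gives continuity for every irrational frequency, but it is confined to the circle and provides no modulus of continuity.

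The purpose of this paper is to prove the main theorems of \cite{DK} with no AP and no multiscale analysis.

\smallskip

Let $Tx=x+\om$ on $\T^d=\R^d/\Z^d$, $d\ge1$. Throughout, $\om$ is {\em Diophantine}: for some $\gamma,\nu>0$,
\begin{equation}\label{DC}
\dist(\xi\cdot\om,\Z)\ge\gamma\,\abs{\xi}^{-\nu}\qquad\text{for all }\xi\in\Z^d\setminus\{0\}.
\end{equation}
The strong Diophantine condition imposed in \cite{DK} for $d=1$ implies \eqref{DC} with $\nu=2$.

Let $\strip_r=\{z\in\C^d:\abs{\Im z}\le r\}$. We denote by $\cocycles$ the set of continuous $\Z^d$-periodic functions from $\strip_r$ to the $m\times m$ complex matrices that are holomorphic in the interior and invertible on $\R^d$. It carries the norm $\norm{A}_r=\sup_{\strip_r}\norm{A}$ and contains the real cocycles of \cite{DK}. The iterates and the Lyapunov exponents of $A$ are
$$A^{(n)}(x)=A(T^{n-1}x)\cdots A(Tx)A(x),\qquad L_i(A)=\lim_{n\to\infty}\frac1n\log s_i(A^{(n)}(x))\ \text{ a.e.},$$
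where $s_1\ge\dots\ge s_m$ are the singular values. We put $\La_k=L_1+\dots+L_k$ and $\La_0=0$.

A {\em signature} is a sequence $\tau$ of integers $0<\tau_1<\dots<\tau_\ell<m$; we set $\tau_0=0$ and $\tau_{\ell+1}=m$. The cocycle $A$ has a {\em $\tau$-gap pattern} if $L_k(A)>L_{k+1}(A)$ for $k=\tau_1,\dots,\tau_\ell$. The {\em $\tau$-blocks} are the sums of exponents $\La_{\tau_j}-\La_{\tau_{j-1}}$, $1\le j\le\ell+1$. Finally, let
$$b=1\ \text{ if } d=1,\qquad b=\frac1{d+\nu+1}\ \text{ if } d>1 .$$
We say that a map has {\em modulus $w_b$} on a set if, for some $C,c>0$, any two cocycles of that set at distance $h\in(0,1)$ have images at distance at most
$$w_b(h)=C\exp\bigl(-c\,(\log 1/h)^b\bigr).$$
For $b=1$ this is H\"older continuity.

The following are Theorems 1.1--1.4 of \cite{DK}. In each of them $A\in\cocycles$ and $\om$ satisfies \eqref{DC}.

\begin{theorem}\label{thm1}
If $d=1$ and $A$ has a $\tau$-gap pattern, then the $\tau$-blocks are H\"older continuous on a neighborhood of $A$. For simple spectrum this applies to each exponent.
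\end{theorem}

\begin{theorem}\label{thm2}
If $d\ge1$ and $A$ has a $\tau$-gap pattern, then the $\tau$-blocks have modulus $w_b$ on a neighborhood of $A$. In particular they are log-H\"older there, since $w_b(h)=O((\log1/h)^{-p})$ for every $p$.
\end{theorem}

\begin{theorem}\label{thm3}
For every $d\ge1$, the exponents $L_1,\dots,L_m$ are continuous on all of $\cocycles$.
\end{theorem}

For a cocycle $B$ with a $\tau$-gap pattern, let $E^B_j(x)$ be the sum of the Oseledets spaces belonging to the $j$th block. The family $(E_j^B)_j$ is the {\em Oseledets $\tau$-decomposition}, and $(E^B_1\oplus\dots\oplus E^B_j)_j$ is the {\em Oseledets $\tau$-filtration}. Measurable maps from $\T^d$ to a Grassmannian are compared in the ${\rm L}^1$ distance $\int\dist(E(x),E'(x))\,dx$.

\begin{theorem}\label{thm4}
If $A$ has a $\tau$-gap pattern, then so does every cocycle in some neighborhood of $A$. On this neighborhood the Oseledets $\tau$-decomposition is continuous and the Oseledets $\tau$-filtration has modulus $w_b$.
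\end{theorem}

The idea of the proof is the following. Put $a_n=\int\log\norm{\Bn{n}}$. For a matrix $g$ of rank one, $\norm{PgQ}\,\norm{g}=\norm{Pg}\,\norm{gQ}$. Taking for $g$ a long product and for $P$, $Q$ its two neighboring factors, we find
$$\abs{a_{n+2}-2a_{n+1}+a_n}\le C\int\frac{s_2(\Bn{n}(x))}{s_1(\Bn{n}(x))}\,dx .$$
While $a_n/n$ stays close to a simple top exponent, the LDT makes the right side very small. Then the slope $a_{n+1}-a_n$ barely moves, so $a_n/n$ stays close to the top exponent for one more step. By induction the slopes converge rapidly to $L_1(B)$, uniformly in $B$, and the theorems follow.

We have not seen this second difference argument in the literature, but it has relatives. The quantity estimated in Lemma~\ref{lem:rankone} is the one that the AP controls for three matrices, and $a_{n+1}-a_n$ plays the part of $(a_{2n}-a_n)/n$ in \cite{GS}. That increments can converge much faster than averages is familiar for the entropy of hidden Markov chains \cite{Birch}. Our proof of the LDT rearranges known ingredients: subharmonicity and almost invariance \cite{BG}, a Cartan type estimate \cite{GS}, and the comparison of a subharmonic function with its maximum along a dense piece of orbit, as in \cite[Section 2]{AJS}. For Schr\"odinger cocycles on the circle, an exponential LDT under \eqref{DC} is known from \cite{YZ,HZ}. The deduction of Theorem~\ref{thm3} from continuity at gaps is essentially that of \cite{DK,AJS}. Quantitative forms of Theorem~\ref{thm4} appear in \cite{DK-book,DK-sing}.

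Section~\ref{sec:defs} fixes notation, Section~\ref{sec:rankone} contains the linear algebra, and Section~\ref{sec:ldt} proves the LDT. The induction is carried out in Section~\ref{sec:induction}, and the theorems are deduced in Section~\ref{sec:proofs}. Only the multiplicative ergodic theorem and textbook facts on subharmonic functions are used without proof.

\section{Definitions and notations}\label{sec:defs}

\subsection*{Singular values}
For $g\in\GL(m,\C)$, $m\ge2$, let
$$\sigma(g)=\frac{s_2(g)}{s_1(g)}=\frac{\norm{\wedge_2g}}{\norm{g}^2}\le1 .$$
Choose unit vectors $v,w$ with $gv=\norm{g}w$. Let $\hat v(g)$ be the line through $v$, and let $g_0=\norm{g}\,wv^*$ be the first term of the singular value decomposition. Then $\norm{g_0}=\norm{g}$ and $\norm{g-g_0}=s_2(g)$.

The distance between two lines is the sine of their angle. The distance between $k$-dimensional subspaces $V,W$ is that between the lines $\wedge_kV$ and $\wedge_kW$. It is equivalent to the usual Riemannian distance, and it is preserved by taking orthogonal complements.

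\subsection*{Exponents and Oseledets spaces}
We write
$$a_n(B)=\int_{\T^d}\log\norm{\Bn{n}(x)}\,dx,\quad D_n(B)=a_{n+1}(B)-a_n(B),$$
$$\bar\sigma_n(B)=\int_{\T^d}\sigma(\Bn{n}(x))\,dx .$$
By subadditivity, $L_1(B)=\lim a_n(B)/n=\inf a_n(B)/n$. Hence the Ces\`aro means of $D_n(B)$ converge to $L_1(B)$. For $1\le k<m$,
\begin{equation}\label{wedge}
\La_k(B)=L_1(\wedge_kB),\qquad L_k(B)-L_{k+1}(B)=L_1(\wedge_kB)-L_2(\wedge_kB),
\end{equation}
while $\La_m(B)=\int\log\abs{\det B}$ is locally Lipschitz in $B$.

Suppose that $L_k(B)>L_{k+1}(B)$. Let $U_k^B(x)$ be the sum of the Oseledets spaces with exponents $\ge L_k(B)$, and $S_k^B(x)$ the sum of the others. We use two parts of the multiplicative ergodic theorem \cite{Ruelle}. For almost every $x$:
\begin{enumerate}
\item[(O1)] the span of the first $k$ right singular vectors of $\Bn{n}(x)$ converges to $S_k^B(x)^\perp$; that is, $\hat v(\wedge_k\Bn{n}(x))\to\wedge_k(S_k^B(x)^\perp)$;
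\item[(O2)] the cocycle $\check B(x)=B(x-\om)^{-1}$ over $T^{-1}$ has the same Oseledets spaces as $B$, with opposite exponents; thus $U_k^B(x)=S_{m-k}^{\check B}(x)$.
\end{enumerate}
For a real cocycle these spaces are the complexifications of the real ones.

\subsection*{Uniform bounds}
Our statements are local near a cocycle $A$, and decreasing $r$ does not increase distances. We may therefore assume that $A$ is invertible on $\strip_r$ and work in a ball around $A$ on which
\begin{equation}\label{K}
\norm{B}_r\le K,\qquad\norm{B^{-1}}_r\le K
\end{equation}
for some $K\ge2$. On this ball $B\mapsto\wedge_kB$ and $B\mapsto\check B$ are Lipschitz, and $K^{-n}\le\norm{\Bn{n}}\le K^n$. If $h=\norm{B_1-B_2}_r$, telescoping gives $\norm{B_1^{(n)}-B_2^{(n)}}\le nK^{n-1}h$. Consequently, for $i=1,2$ and all $x$,
\begin{equation}\label{finite}
\frac{\norm{B_1^{(n)}(x)-B_2^{(n)}(x)}}{\norm{B_i^{(n)}(x)}}\le K^{3n}h,\qquad\abs{a_n(B_1)-a_n(B_2)}\le K^{3n}h .
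\end{equation}
The letters $C,c$ stand for positive constants that may change from line to line. They never depend on $n$, on $x$, or on the cocycle $B$ in the neighborhood considered.

\section{Matrices that are almost of rank one}\label{sec:rankone}

The next lemma takes the place of the AP. It needs no hypothesis on angles, because the outer factors have bounded inverses.

\begin{lemma}\label{lem:rankone}
If $g,P,Q\in\GL(m,\C)$ and $\norm{P^{\pm1}},\norm{Q^{\pm1}}\le K$, then
$$\bigl|\log\norm{PgQ}-\log\norm{Pg}-\log\norm{gQ}+\log\norm{g}\bigr|\le3K^4\sigma(g).$$
\end{lemma}

\begin{proof}
By homogeneity we may take $\norm{g}=1$. With $g_0=wv^*$ in place of $g$ the left side vanishes, since
$$\norm{Pg_0Q}=\norm{Pw}\,\norm{Q^*v}=\norm{Pg_0}\,\norm{g_0Q}.$$
When $g$ is replaced by $g_0$, each of $\norm{PgQ}$, $\norm{Pg}$, $\norm{gQ}$ changes by at most $K^2\sigma(g)$, and it is at least $K^{-2}$ both before and after. So each of the three logarithms changes by at most $K^4\sigma(g)$.
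\end{proof}

\begin{corollary}\label{cor:second}
If $B$ satisfies \eqref{K}, then for all $n\ge1$,
$$\abs{D_{n+1}(B)-D_n(B)}\le3K^4\,\bar\sigma_n(B).$$
\end{corollary}

\begin{proof}
Take $P=B(T^{n+1}x)$, $g=\Bn{n}(Tx)$ and $Q=B(x)$. Then $PgQ=\Bn{n+2}(x)$, $Pg=\Bn{n+1}(Tx)$ and $gQ=\Bn{n+1}(x)$. Integrate in $x$.
\end{proof}

The following estimate is needed only for Theorem~\ref{thm4}. It is a variant of one used in proofs of the multiplicative ergodic theorem \cite{Ruelle}.

\begin{lemma}\label{lem:direction}
If $g,g'\in\GL(m,\C)$ and $g'=Pg+R$, then
$$\dist(\hat v(g'),\hat v(g))\le\frac{\norm{P}\,s_2(g)+\norm{R}}{\norm{g'}} .$$
\end{lemma}

\begin{proof}
For a suitable unit vector $w'$, the vector $(g')^*w'$ spans $\hat v(g')$ and has length $\norm{g'}$. It differs from $g_0^*P^*w'\in\hat v(g)$ by at most $\norm{P}\,s_2(g)+\norm{R}$.
\end{proof}

\section{The large deviation theorem}\label{sec:ldt}

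We measure deviations from the maximum instead of the mean. This shortens the proof, and it is the form we use.

\begin{theorem}\label{thm:ldt}
Let $B$, of any dimension, satisfy \eqref{K}. Put $u=\frac1n\log\norm{\Bn{n}}$ and $u^*=\max_{\T^d}u$. For every $\delta>0$ there are $C,c>0$, depending only on $\delta,K,r,\om$, such that for all $n\ge1$,
$$\bigl|\{x\in\T^d:u(x)<u^*-\delta\}\bigr|\le Ce^{-cn^b}.$$
\end{theorem}

We first prove two standard lemmas. The open disc with center $z$ and radius $R$ is denoted by $\D(z,R)$.

\begin{lemma}\label{lem:cartan}
Let $v$ be continuous and subharmonic near $\overline{\D(0,R)}$, with $v\le0$ on this disc. Let $\mu=\frac1{2\pi}\Delta v$ be its Riesz measure, and let $\mu_0=\mu(\D(0,R/2))$. Then $\mu_0\le2\abs{v(0)}$. Moreover, if $\eta,\kappa>0$ and $\mu_0\le\kappa$, then
$$\bigl|\{t\in[-R/4,R/4]:v(t)<3v(0)-\eta\}\bigr|\le3R\,e^{-\eta/(2\kappa)} .$$
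\end{lemma}

\begin{proof}
Rescale so that $R=1$. By the Poisson--Jensen formula \cite{Ransford}, $-v$ is the sum of the Poisson integral of its boundary values and of $\int_{\abs{\zeta}<1}G(z,\zeta)\,d\mu(\zeta)$, where $G(z,\zeta)=\log\abs{(1-\bar\zeta z)/(z-\zeta)}\ge0$. Hence
$$-v(z)=H(z)+\int_{\abs{\zeta}<1/2}G(z,\zeta)\,d\mu(\zeta),$$
with $H\ge0$ harmonic on $\D(0,1/2)$. At $z=0$ this gives $\mu_0\log2\le\abs{v(0)}$, which proves the first claim. It also gives $H(0)\le\abs{v(0)}$, so $H(t)\le3\abs{v(0)}$ for $\abs{t}\le1/4$ by Harnack's inequality. On the set to be estimated we therefore have
$$W(t):=\int_{\abs{\zeta}<1/2}\log\frac2{\abs{t-\zeta}}\,d\mu(\zeta)>\eta .$$
If $\mu_0=0$ that set is empty. Otherwise, since $W\ge0$ and $\mu_0\le\kappa$, Jensen's inequality for the probability measure $\mu/\mu_0$ on $\D(0,1/2)$ yields
$$\int_{-1/4}^{1/4}e^{W(t)/(2\kappa)}\,dt\le\sup_\zeta\int_{-1/4}^{1/4}\Bigl(\frac2{\abs{t-\zeta}}\Bigr)^{1/2}dt=2\sqrt2<3 .$$
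Markov's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:dense}
There is $C=C(\om)$ such that for $0<\rho\le1$ and $x\in\T^d$, every ball of radius $\rho$ in $\T^d$ contains a point $x+j\om$ with $0\le j\le C\rho^{-d-\nu}$.
\end{lemma}

\begin{proof}
We may assume that the ball is centered at $0$. Fix a smooth function $\phi$ of integral $1$ supported in the open unit ball of $\R^d$. The periodization $\phi_\rho$ of $\rho^{-d}\phi(\cdot/\rho)$ has Fourier coefficients $\hat\phi(\rho\xi)$. Summing geometric series and using \eqref{DC},
$$\Bigl|\sum_{j=0}^{N-1}\phi_\rho(x+j\om)-N\Bigr|\le\gamma^{-1}\sum_{\xi\ne0}\abs{\xi}^\nu\,\abs{\hat\phi(\rho\xi)}\le C\rho^{-d-\nu}.$$
So the sum over $j$ is nonzero as soon as $N>C\rho^{-d-\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldt}]
Let $M=\log K$. The function $u$ is continuous on $\strip_r$, it is subharmonic along complex lines, and $\abs{u}\le M$. We may assume that $n$ is large and that $\delta\le2M$. Put $\eta=\delta/10$.

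The identity $\Bn{n}(Tx)=B(T^nx)\Bn{n}(x)B(x)^{-1}$ gives
\begin{equation}\label{invariance}
\abs{u(x+j\om)-u(x)}\le2Mj/n\qquad(j\ge0).
\end{equation}

\smallskip
{\em Step 1: a local estimate.} Let $p\in\R^d$ and let $y\in\R^d$ be a unit vector. The function $\zeta\mapsto u(p+\zeta y)$ is bounded and subharmonic on the strips $0<\pm\Im\zeta<r$. It is at most $u^*$ on $\R$, and at most $u^*+2M$ everywhere. By the Phragm\'en--Lindel\"of principle,
$$u(p+\zeta y)\le u^*+2M\abs{\Im\zeta}/r .$$
Let $\rho>0$ be so small that $8\rho<r$ and $\ep:=16M\rho/r\le\eta/2$. Then
$$v(\zeta):=u(p+\zeta y)-u^*-\ep\le0\qquad\text{for }\abs{\zeta}\le8\rho .$$
Suppose that $u(p)\ge u^*-\eta$ and that the Riesz mass of $v$ in $\D(0,4\rho)$ is at most $\kappa$. Since $3v(0)-\eta\ge-4\eta-3\ep\ge-5\eta-\ep$, Lemma~\ref{lem:cartan} with $R=8\rho$ gives
\begin{equation}\label{local}
\bigl|\{t\in[-2\rho,2\rho]:u(p+ty)<u^*-5\eta\}\bigr|\le24\rho\,e^{-\eta/(2\kappa)} .
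\end{equation}

\smallskip
{\em Step 2: any number of frequencies.} Take $\rho=n^{-1/(d+\nu+1)}$, so that $\rho^{-d-\nu}=n\rho$. Apply Lemma~\ref{lem:dense} to the orbit of a point where $u=u^*$. By \eqref{invariance}, every ball of radius $\rho$ contains a point $p$ with $u(p)\ge u^*-C\rho\ge u^*-\eta$.

For this $p$ we have $\abs{v(0)}\le C\rho$. By the first claim of Lemma~\ref{lem:cartan}, \eqref{local} holds for every $y$ with $\kappa=C\rho$. Integrating in polar coordinates around $p$, we see that $\{u<u^*-5\eta\}$ has measure at most $C\rho^de^{-c/\rho}$ in the given ball. As $C\rho^{-d}$ such balls cover $\T^d$,
\begin{equation}\label{weak}
\bigl|\{u<u^*-\delta\}\bigr|\le C\exp\bigl(-c\,n^{1/(d+\nu+1)}\bigr)
\end{equation}
for every $\delta>0$ and $d\ge1$. This proves the theorem for $d>1$.

\smallskip
{\em Step 3: one frequency.} Here we lower $\kappa$ to $C/n$ by the pigeonhole principle. Let $\mu$ be the Riesz measure of $u$. Lemma~\ref{lem:cartan}, applied to $u-M$, gives $\mu(\D(x,r/4))\le4M$ for real $x$. So the cylinder $\{\abs{\Im z}<r/8\}/\Z$ has mass at most $C$.

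Now take $\rho=\gamma n^{-\nu}/10$ and $J=\lfloor5\eta n/(2M)\rfloor\le n$, and consider an interval $I=(x-\rho,x+\rho)$. By \eqref{DC}, the discs $\D(x+j\om,5\rho)$, $0\le j\le J$, are disjoint in the cylinder. Hence one of them has mass at most $C/n$. Fix the corresponding $j$.

By \eqref{weak} with $\eta$ in place of $\delta$, the set $\{u<u^*-\eta\}$ has measure less than $\rho$. So there is $p\in I+j\om$ with $u(p)\ge u^*-\eta$. Since $\D(p,4\rho)\subset\D(x+j\om,5\rho)$, the estimate \eqref{local} holds with $\kappa=C/n$. Thus $\{u<u^*-5\eta\}$ has measure at most $24\rho e^{-cn}$ in $I+j\om$.

By \eqref{invariance} and the choice of $J$, translation by $j\om$ maps $\{u<u^*-\delta\}$ into $\{u<u^*-5\eta\}$. So $\{u<u^*-\delta\}$ has measure at most $24\rho e^{-cn}$ in $I$. It remains to cover $\T$ by $C/\rho$ such intervals.
\end{proof}

\section{The induction on the number of iterates}\label{sec:induction}

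\begin{proposition}\label{prop:main}
Suppose that $L_1(A)>L_2(A)$. There are a neighborhood $\U$ of $A$ and constants $N,C,c$ such that for all $B\in\U$ and $n\ge N$ we have $L_1(B)>L_2(B)$ and
$$\bar\sigma_n(B)\le Ce^{-cn^b},\qquad\abs{D_n(B)-L_1(B)}\le Ce^{-cn^b}.$$
\end{proposition}

\begin{proof}
Write $L_1(A)=\la$ and $L_2(A)=\la-8\delta$.

\smallskip
{\em An upper bound for $\wedge_2B$.} The functions $u_q=\frac1q\log\norm{\wedge_2A^{(q)}}$ converge almost everywhere to $2\la-8\delta$. By Theorem~\ref{thm:ldt} for $\wedge_2A$, we have $\max_{\T^d}u_q-u_q\to0$ in measure. So we can fix $q$ with $\max_{\T^d}u_q<2\la-7\delta$. (This also follows from unique ergodicity \cite{Furman}.) The same strict inequality holds for all $B$ in a neighborhood $\U_0$ of $A$. Cutting $\Bn{n}$ into blocks of length $q$ and a shorter remainder, we get
\begin{equation}\label{upper}
\norm{\wedge_2\Bn{n}(x)}\le Ce^{(2\la-7\delta)n}\qquad(B\in\U_0,\ x\in\T^d,\ n\ge1).
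\end{equation}

\smallskip
{\em Good times.} Call $n$ {\em good} for $B\in\U_0$ if $a_n(B)\ge(\la-2\delta)n$. Suppose that $n$ is good. The maximum of a function is at least its mean, so Theorem~\ref{thm:ldt} gives $\norm{\Bn{n}(x)}\ge e^{(\la-3\delta)n}$ outside a set of measure $Ce^{-cn^b}$. Outside that set $\sigma(\Bn{n}(x))\le Ce^{-\delta n}$ by \eqref{upper}, and on it $\sigma\le1$. Together with Corollary~\ref{cor:second}, this shows that for good $n$,
\begin{equation}\label{good}
\abs{D_{n+1}(B)-D_n(B)}\le3K^4\bar\sigma_n(B)\le\ep_n:=C_1e^{-c_1n^b},
\end{equation}
where $C_1,c_1>0$ depend neither on $n$ nor on $B\in\U_0$.

\smallskip
{\em The induction.} The Ces\`aro means of $D_n(A)$ tend to $\la$, so $D_n(A)>\la-\delta$ for infinitely many $n$. Choose such an $n=N$ with $\sum_{j\ge N}\ep_j<\delta$. We also have $a_N(A)\ge\la N$. By \eqref{finite}, there is a neighborhood $\U\subset\U_0$ of $A$ on which $N$ is good and $D_N(B)>\la-\delta$.

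Let $B\in\U$, and suppose that $N,\dots,n$ are good. By \eqref{good},
$$D_n(B)\ge D_N(B)-\sum_{j=N}^{n-1}\ep_j>\la-2\delta .$$
Hence $a_{n+1}(B)=a_n(B)+D_n(B)\ge(\la-2\delta)(n+1)$, that is, $n+1$ is good.

Thus \eqref{good} holds for all $n\ge N$. In particular $D_n(B)$ converges. Its limit is the limit $L_1(B)$ of its Ces\`aro means, and
$$\abs{D_n(B)-L_1(B)}\le\sum_{j\ge n}\ep_j\le Ce^{-cn^b}.$$
Finally $L_1(B)\ge\la-2\delta$, while $L_1(B)+L_2(B)\le2\la-7\delta$ by \eqref{upper}. So $L_1(B)-L_2(B)\ge3\delta$.
\end{proof}

\section{The proofs of the main statements}\label{sec:proofs}

\begin{theorem}\label{thm:gap}
Suppose that $L_k(A)>L_{k+1}(A)$. On some neighborhood of $A$ this gap persists, and $\La_k(B)$, $S_k^B$, $U_k^B$ have modulus $w_b$ as functions of $B$.
\end{theorem}

\begin{proof}
By \eqref{wedge} and (O1), passing to $\wedge_kB$ reduces the claims about the gap, $\La_k$ and $S_k$ to the case $k=1$. By (O2), the claim about $U_k$ is the claim about $S_{m-k}$ for $\check B$ and the Diophantine frequency $-\om$.

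So let $k=1$ and apply Proposition~\ref{prop:main}, which shows that the gap persists. Given distinct $B_1,B_2\in\U$, put
$$h=\norm{B_1-B_2}_r,\qquad n=\Bigl\lfloor\frac{\log(1/h)}{6\log K}\Bigr\rfloor .$$
After shrinking $\U$ we have $n\ge N$. Also $K^{3n}h\le\sqrt h$ and $n\ge c\log(1/h)$. So, with suitable constants in $w_b$,
\begin{equation}\label{balance}
Ce^{-cn^b}+CK^{3n}h\le w_b(h).
\end{equation}
By Proposition~\ref{prop:main} and \eqref{finite},
$$\abs{L_1(B_1)-L_1(B_2)}\le Ce^{-cn^b}+\abs{D_n(B_1)-D_n(B_2)}\le Ce^{-cn^b}+CK^{3n}h,$$
and \eqref{balance} gives the claim about $L_1$.

For $S_1$ we use Lemma~\ref{lem:direction} twice. With $P=B(T^jx)$ and $R=0$ it gives
$$\dist\bigl(\hat v(\Bn{j+1}(x)),\hat v(\Bn{j}(x))\bigr)\le K^2\sigma(\Bn{j}(x)).$$
With $P=I$, the bound $s_2(g)\le\sigma(g)\norm{g'}+\norm{R}$ and \eqref{finite}, it gives
$$\dist\bigl(\hat v(B_2^{(n)}(x)),\hat v(B_1^{(n)}(x))\bigr)\le\sigma(B_1^{(n)}(x))+2K^{3n}h .$$
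By (O1) and the triangle inequality, for almost every $x$,
$$\dist(S_1^{B_1}(x),S_1^{B_2}(x))\le2K^{3n}h+2K^2\sum_{j\ge n}\bigl[\sigma(B_1^{(j)}(x))+\sigma(B_2^{(j)}(x))\bigr].$$
Integrate in $x$, and use Proposition~\ref{prop:main} and \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Each $\tau$-block is a difference of two of the functions $\La_0,\La_{\tau_1},\dots,\La_{\tau_\ell},\La_m$. The first is zero, the last is locally Lipschitz, and Theorem~\ref{thm:gap} applies to the others. For $d=1$ we have $b=1$ and $w_1(h)=Ch^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
It suffices to show that each $\La_k$ is continuous at a given $A$. We know this if $k\in\{0,m\}$ or if $A$ has a gap at $k$. For any other $k$, let $i<k<j$ be the nearest indices of these kinds, so that $L_{i+1}(A)=\dots=L_j(A)$. The sequence $\La_0(B),\dots,\La_m(B)$ is concave, so
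$$\La_k(B)\ge\frac{j-k}{j-i}\,\La_i(B)+\frac{k-i}{j-i}\,\La_j(B),$$
with equality at $B=A$. The right side is continuous at $A$, hence $\La_k$ is lower semicontinuous at $A$. It is also upper semicontinuous, being the infimum of the continuous functions $a_n(\wedge_kB)/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The filtration is $(U^B_{\tau_j})_j$. So its modulus of continuity, and the persistence of the gaps, follow from Theorem~\ref{thm:gap}.

With the convention $U_m^B=S_0^B=\C^m$, almost everywhere
$$E_j^B=U^B_{\tau_j}\cap S^B_{\tau_{j-1}},\qquad U^B_{\tau_j}+S^B_{\tau_{j-1}}=\C^m .$$
Let $B_i\to B$ in the neighborhood. By Theorem~\ref{thm:gap}, any subsequence has a further subsequence along which $U^{B_i}_{\tau_j}\to U^B_{\tau_j}$ and $S^{B_i}_{\tau_{j-1}}\to S^B_{\tau_{j-1}}$ almost everywhere. Intersection of subspaces is continuous at transverse pairs. So along that subsequence $E_j^{B_i}\to E_j^B$ almost everywhere, and in ${\rm L}^1$ by bounded convergence. Therefore the whole sequence converges.
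\end{proof}

\section{Final remarks}\label{sec:final}

Summing the second estimate of Proposition~\ref{prop:main} gives $\abs{a_n(B)/n-L_1(B)}\le C/n$ uniformly on $\U$, for every $d$. The rate used in \cite{DK} for $d=1$ is $(\log n)/n$; see \cite{Schlag} for sharp rates obtained with the AP.

Analyticity and the arithmetic of $\om$ enter only through Theorem~\ref{thm:ldt}. The induction itself asks only that the measures of the deviation sets be summable in $n$, uniformly near $A$.

Invertibility, which is also assumed in \cite{DK}, is used in an essential way in Lemma~\ref{lem:rankone}. Our argument therefore does not recover the results on singular cocycles in \cite{DK-book,DK-sing}, nor those on Liouville frequencies in \cite{BJ,B,AJS,Powell}.

\end{document}
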